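\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\aff}{aff}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title{\bf Invariant cosets and morphisms\\ between virtually polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
J.~Der\'e proved that if two virtually polycyclic groups are equipped with translation-like NIL-affine crystallographic actions, then each morphism between them is induced by an affine map. We give a short proof in which the graph of this map appears as a minimal invariant coset of the diagonal action. The proof uses no algebraic hulls, Levi subgroups, Hirsch length or homology. It also shows that the action of the target group need not be properly discontinuous.
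\end{abstract}

\section{Introduction}

Let $N$ be a $1$-connected, i.e.~connected and simply connected, nilpotent Lie group. Its affine group $\Aff(N) = N \rtimes \Aut(N)$ acts on $N$ by
$$(a,\tau) \cdot n = a\,\tau(n),$$
and a NIL-affine action of a group $\Gamma$ is a morphism $\rho: \Gamma \to \Aff(N)$. For virtually solvable $\Gamma$, the action is called translation-like if the unipotent radical of the Zariski closure of $\rho(\Gamma)$ consists of left translations. Given two such Lie groups, we write $\aff(N_1,N_2)$ for the set of affine maps $n \mapsto \delta(n) y$, where the linear part $\delta: N_1 \to N_2$ is a continuous morphism and $y \in N_2$.

The main result of Der\'e's paper \cite{dere} extends a theorem of K.B.~Lee \cite{lee} on almost crystallographic groups.

\begin{Thm}[{\cite[Theorem 1.2]{dere}}]
\label{main}
For $i = 1,2$, let $\rho_i: \Gamma_i \to \Aff(N_i)$ be a translation-like crystallographic action of a virtually polycyclic group. Then for each morphism $\varphi: \Gamma_1 \to \Gamma_2$ there is an $\alpha \in \aff(N_1,N_2)$ with
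\begin{equation}
\label{equivariant}
\rho_2(\varphi(\gamma)) \circ \alpha = \alpha \circ \rho_1(\gamma) \qquad \text{for all } \gamma \in \Gamma_1.
\end{equation}
\end{Thm}

The proof in \cite{dere}, which is the only one we know of, has three stages. First, $\varphi$ is made surjective by restricting $\rho_2$ to a suitable coset. Next, the Zariski closures are shown to be algebraic hulls and $\varphi$ is extended to these hulls. Finally, $\alpha$ is built from the extension and a fixed point of a Levi subgroup. These stages rest on the existence and conjugacy of Levi subgroups, on the structure of orbits of unipotent groups, and on a dimension count. The count combines Raghunathan's bound for the unipotent radical in terms of the Hirsch length with a homological argument, for which one needs compact aspherical manifolds with prescribed polycyclic fundamental group.

The purpose of this paper is to give a proof without these tools. From the structure theory of algebraic groups we only need the Lie--Kolchin theorem and complete reducibility for finite extensions of tori. The argument gives the following statement, which contains Theorem \ref{main}.

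\begin{Thm}
\label{general}
For $i = 1,2$, let $\rho_i: \Gamma_i \to \Aff(N_i)$ be a translation-like action of a virtually solvable group, and assume that $\rho_1$ is crystallographic. Then for each morphism $\varphi: \Gamma_1 \to \Gamma_2$ there is an $\alpha \in \aff(N_1,N_2)$ satisfying \eqref{equivariant}.
\end{Thm}

\noindent It was already noted in \cite{dere} that $\rho_2$ need not be cocompact. Here it need not be properly discontinuous either.

The idea is that \eqref{equivariant} expresses the invariance of the graph of $\alpha$ under the diagonal action of $\Gamma_1$ on $N_1 \times N_2$. So we take an invariant coset $X \subseteq N_1 \times N_2$ of minimal dimension and show that it is a graph. It projects onto $N_1$, because $\rho_1$ leaves no proper coset invariant. The projection is injective, because $\Gamma_1$ acts cocompactly on $X$, which forces the fibres to be compact.

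Several ingredients come from earlier work. Raghunathan \cite[Lemma 4.41]{ragh} and Der\'e \cite[Theorem 4.6]{dere} use the Zariski closure of the graph of $\varphi$. Recognizing a graph by a compactness argument is Witte's method in \cite{witte}, where it is applied to a syndetic hull in the sense of Fried and Goldman \cite{fg}; our coset $X$ takes the place of that hull. Proposition \ref{cocompact} and its proof by commutators are essentially due to Dekimpe and Petrosyan \cite[Lemma 2.6]{dp}, and their Lemma 2.7 contains a similar compactness argument. Proposition \ref{exists} is usually deduced from the Levi decomposition, as in \cite[Section 5]{dere}. Results like Proposition \ref{minimal} go back to \cite{fgh} and are proved by cohomological dimension in \cite[Lemma 2.5]{dp} and \cite[Section 2]{tomanov}. We use an invariant cross-section instead, a standard device which also appears in \cite[Section 2]{tomanov}. Our contribution is to obtain $\alpha$ directly from the diagonal action, and to prove all the necessary steps by elementary means.

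Section \ref{prel} lists the textbook facts that we use. We construct invariant cosets in Section \ref{sec:cosets} and relate them to cocompactness in Section \ref{sec:comp}. Theorem \ref{general} is proved in Section \ref{sec:main}. Section \ref{sec:further}, which is not needed for that proof, recovers two other results of \cite{dere}.

\section{Preliminaries}
\label{prel}

\paragraph{Crystallographic actions}

Let $\Gamma$ act by homeomorphisms on a manifold $X$. The action is \textbf{cocompact} if $X = \Gamma \cdot K$ for some compact set $K$. It is \textbf{properly discontinuous} if for each compact set $K$ only finitely many $\gamma \in \Gamma$ satisfy $\gamma \cdot K \cap K \neq \emptyset$. It is \textbf{crystallographic} if it has both properties. Actions are not assumed to be faithful. The following observation is our only topological tool.

\begin{Lem}
\label{fibres}
If $\Gamma$ acts cocompactly on $X$ and properly discontinuously on $Y$, then every continuous equivariant map $f: X \to Y$ has compact fibres.
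\end{Lem}

\begin{proof}
Write $X = \Gamma \cdot K$ with $K$ compact and let $y \in Y$. The set $F = \{\gamma \in \Gamma \mid y \in \gamma \cdot f(K)\}$ is finite, and $f^{-1}(y)$ is a closed subset of the compact set $F \cdot K$.
\end{proof}

\paragraph{Nilpotent Lie groups}

Throughout, $N$ is a $1$-connected nilpotent Lie group with Lie algebra $\mathfrak{n}$ and identity $e$; see \cite[Chapter II]{ragh} for background. The map $\exp: \mathfrak{n} \to N$ is a diffeomorphism which takes the subalgebras to the connected Lie subgroups. In particular, these subgroups are closed and $1$-connected, and $N$ has no non-trivial compact subgroup. For a connected Lie subgroup $M \le N$ we have:
\begin{itemize}
\item[(N)] The group $M[N,N]$ is a connected normal Lie subgroup, and the quotient of $N$ by it is a real vector space. If $M[N,N] = N$, then $M = N$.
\end{itemize}
By a \textbf{coset} we always mean a right coset $Mx$ of a connected Lie subgroup.

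\paragraph{Real algebraic groups}

A \textbf{real algebraic group} $G$ is a Zariski closed subgroup of some $\GL(k,\R)$. Its Zariski identity component $G^0$ is the smallest Zariski closed subgroup of finite index. Algebraic morphisms preserve unipotent elements, and the Zariski closure of a virtually solvable group is virtually solvable. For virtually solvable $G$ we use two facts, see \cite[\S 8 and \S 10]{borel}.
\begin{itemize}
\item[(A1)] The group $G^0$ is solvable. The unipotent elements of $G$ form a Zariski closed normal subgroup $U(G)$, the \textbf{unipotent radical}, and $[G^0,G^0] \le U(G) \le G^0$.
\item[(A2)] In a finite-dimensional real algebraic representation of $G$ which is trivial on $U(G)$, every invariant subspace has an invariant complement.
\end{itemize}
The first comes from the Lie--Kolchin theorem. The second holds because, over $\mathbb{C}$, the quotient of $G$ by $U(G)$ is a finite extension of a torus. It has the following consequence.
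\begin{itemize}
\item[(A3)] If $G$ acts algebraically by affine maps on a finite-dimensional real vector space $V$ and $U(G)$ acts trivially, then $G$ has a fixed point.
\end{itemize}
Indeed, identify $V$ with $V \times \{1\}$ and extend the action linearly to $V \times \R$. An invariant line complementary to $V \times \{0\}$ meets $V \times \{1\}$ in a fixed point.

The group $\Aff(N)$ is a real algebraic group. The coordinates of $(a,\tau)$ are given by $\log a \in \mathfrak{n}$ and the derivative $\tau_* \in \GL(\mathfrak{n})$. We identify $N$ with the subgroup of left translations. This subgroup is Zariski closed and unipotent, and its Zariski closed subgroups are exactly its connected Lie subgroups.

\section{Invariant cosets of translation-like actions}
\label{sec:cosets}

In this section we determine the smallest cosets which a translation-like action leaves invariant.

\begin{Def}
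Let $\rho: \Gamma \to \Aff(N)$ be an action of a virtually solvable group and let $G$ be the Zariski closure of $\rho(\Gamma)$. The action is \textbf{translation-like} if $U(G) \le N$.
\end{Def}

\noindent This is the formulation in the introduction of \cite{dere} and below Definition 3.2 of that paper. That definition itself allows a larger algebraic group in place of $G$. The larger group has to be understood as virtually solvable, since otherwise $\Aff(\R^k)$ would qualify, and then the formulations agree by (A1).

In this section and the next, $\rho$ is a translation-like action of a virtually solvable group $\Gamma$, the Zariski closure of its image is $G$, and $U = U(G)$. So $U$ is a connected Lie subgroup of $N$.

An invariant coset $Mx$ can always be moved to the identity. Indeed, the right translation $R: n \mapsto nx = x(x^{-1}nx)$ lies in $\Aff(N)$ and commutes with all left translations. Hence $R^{-1} \rho R$ is translation-like with the same group $U$, and it leaves $M$ invariant. Note also that
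\begin{equation}
\label{stabilizer}
(a,\tau) \cdot M = M \quad \Longleftrightarrow \quad a \in M \text{ and } \tau(M) = M.
\end{equation}

\begin{Prop}
\label{exists}
Every $\Gamma$-invariant coset $Mx$ is $G$-invariant and satisfies $U \le M$. If its dimension is minimal, then $M = U$. In particular, there is an invariant coset of the form $Ux$.
\end{Prop}

\begin{proof}
We may assume that $x = e$. Condition \eqref{stabilizer} is Zariski closed, so $G$ leaves $M$ invariant and $U = U \cdot e \subseteq M$.

Let $P = U[M,M]$, which is normal in $M$. Any $g = (a,\tau) \in G$ normalizes $U$ and has $a \in M$, so $\tau(U) = a^{-1} U a \le P$ and hence $\tau(P) = P$. Therefore $G$ acts algebraically on the vector space $M/P$ by the affine maps $Pm \mapsto P a \tau(m)$, and $U$ acts trivially. By (A3) there is a fixed point, which is an invariant coset $Pm$. If the dimension of $M$ is minimal, this gives $P = M$, and so $U = M$ by (N). The last statement follows because $N$ itself is an invariant coset.
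\end{proof}

\section{Cocompact actions on cosets}
\label{sec:comp}

We first show that the action on a minimal invariant coset is cocompact, whether or not it is properly discontinuous. The argument follows \cite[Lemma 2.6]{dp}, with an induction in place of Mal'cev's cocompactness theorem.

\begin{Prop}
\label{cocompact}
The group $\Gamma$ acts cocompactly on every invariant coset of the form $Ux$.
\end{Prop}

\begin{proof}
We may assume that $x = e$. We may also replace $\Gamma$ by $\rho(\Gamma) \cap G^0$, whose Zariski closure $G^0$ has the same unipotent radical. So $\Gamma \le \Aff(N)$ is solvable and $G = G^0$. We use induction on the derived length of $\Gamma$, the case of the trivial group being clear.

By (A1), the group $\Delta = [\Gamma,\Gamma]$ lies in $U$ and thus acts by left translations. Its Zariski closure $D \le U$ is connected, equal to its own unipotent radical, and invariant under $\Delta$. By induction, $D = \Delta K$ for a compact set $K$.

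Since $\Gamma$ is Zariski dense in $G$, all commutators of $G$ lie in $D$. Hence $V = U/D$ is a vector space. Write $q: U \to V$ for the projection and put $t(g) = q(g \cdot e)$ for $g \in G$. For $u \in U$ we have $g \cdot u = (g u g^{-1})(g \cdot e)$ and $g u g^{-1} \in Du$, so
$$q(g \cdot u) = q(u) + t(g).$$
It follows that the polynomial map $t: G \to V$ is a group morphism. It is surjective since it equals $q$ on $U$. A linear form vanishing on $t(\Gamma)$ vanishes on $t(G) = V$ by Zariski density, so the subgroup $t(\Gamma)$ contains a basis of $V$. Thus $V = t(\Gamma) + q(K')$ for some compact $K' \subseteq U$.

By the displayed formula, every $\Gamma$-orbit in $U$ now meets $DK' = \Delta K K'$. As $\Delta \le \Gamma$ acts by left translations, every orbit meets the compact set $KK'$.
\end{proof}

In the other direction, a crystallographic action is already minimal.

\begin{Prop}
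\label{minimal}
If $\rho$ is crystallographic, then $N$ is the only invariant coset.
\end{Prop}

\begin{proof}
Let $Mx$ be invariant, where again we may assume that $x = e$. Let $P = M[N,N]$, with Lie algebra $\mathfrak{p}$. By Proposition \ref{exists} and \eqref{stabilizer}, every $(a,\tau) \in G$ satisfies $a \in P$ and $\tau(P) = P$. The representation $(a,\tau) \mapsto \tau_*$ of $G$ is trivial on $U$, so (A2) gives an invariant subspace $W$ with $\mathfrak{n} = \mathfrak{p} \oplus W$.

The map $w \mapsto P\exp(w)$ is an isomorphism from $W$ to the vector space $N/P$. Hence $(p,w) \mapsto p \exp(w)$ is a homeomorphism from $P \times W$ to $N$. For $(a,\tau) \in G$ we have
$$(a,\tau) \cdot \big(p \exp(w)\big) = a \tau(p) \exp(\tau_* w),$$
so the continuous map $N \to P: p \exp(w) \mapsto p$ is equivariant. Its fibre $\exp(W)$ is compact by Lemma \ref{fibres}. Therefore $W = 0$ and $P = N$, and (N) gives $M = N$.
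\end{proof}

\section{Affine maps inducing group morphisms}
\label{sec:main}

We now apply the three propositions to find the graph of $\alpha$.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Gamma_1$ act on $N = N_1 \times N_2$ by
$$\rho(\gamma) = \big(\rho_1(\gamma), \rho_2(\varphi(\gamma))\big) \in \Aff(N_1) \times \Aff(N_2) \le \Aff(N).$$
The Zariski closure $G$ of $\rho(\Gamma_1)$ lies in $G_1 \times G_2$, where $G_i$ is the Zariski closure of $\rho_i(\Gamma_i)$. The components of a unipotent element are unipotent, so $U = U(G)$ lies in $U(G_1) \times U(G_2) \le N$. Thus $\rho$ is translation-like. By Propositions \ref{exists} and \ref{cocompact}, there is an invariant coset $X = Ux$ on which $\Gamma_1$ acts cocompactly.

The projection $\pi: N \to N_1$ is equivariant, so $\pi(X) = \pi(U)\pi(x)$ is a coset invariant under $\rho_1$. Proposition \ref{minimal} gives $\pi(U) = N_1$. In particular, we can choose the point $x \in X$ of the form $(e,y)$.

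The fibre of $\pi: X \to N_1$ over $e$ is $(U \cap \ker \pi)x$, and it is compact by Lemma \ref{fibres}. So $U \cap \ker \pi$ is a compact subgroup of $N$ and hence trivial. We conclude that $\pi: U \to N_1$ is an isomorphism of Lie groups. In other words, $U$ is the graph of a continuous morphism $\delta: N_1 \to N_2$, and
$$X = \{(n, \delta(n) y) \mid n \in N_1\}$$
is the graph of the affine map $\alpha(n) = \delta(n) y$. The invariance of this graph under $\rho$ is equation \eqref{equivariant}.
\end{proof}

The other affine maps inducing $\varphi$ can be read off as well, compare \cite[Theorem 6.6]{dere}. We keep the notation of the proof and put $L = \{(g_1,g_2) \in G \mid g_1 \cdot e = e\}$.

\begin{Cor}
The affine maps satisfying \eqref{equivariant} are exactly the maps $n \mapsto \delta(n) z$ for which $L$ fixes the point $(e,z)$. In particular, they all have the same linear part.
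\end{Cor}

\begin{proof}
The graph of an affine map $n \mapsto \delta'(n) z$ is a coset of the graph of $\delta'$. If it is invariant, then the graph of $\delta'$ contains $U$ by Proposition \ref{exists}, so $\delta' = \delta$. Since the normal subgroup $U$ acts transitively on $N_1$, we have $G = UL$. Hence the coset $U(e,z)$ is invariant if and only if it contains $L \cdot (e,z)$. This happens exactly when $L$ fixes $(e,z)$, which is the only point of the coset lying over $e$.
\end{proof}

\section{Existence of actions and solvable Lie groups}
\label{sec:further}

Proposition \ref{cocompact} also replaces the dimension count in the proof that translation-like crystallographic actions exist. We use the construction of \cite[Section 5]{dere}, with the same two classical inputs. By Milnor \cite[Section 1]{milnor}, every virtually polycyclic group has a properly discontinuous affine action on some $\R^k$. By the Levi decomposition \cite[Chapter VIII]{hoch}, a virtually solvable real algebraic group $H$ splits as $U(H) \rtimes T$ for a Zariski closed subgroup $T$.

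\begin{Thm}[{\cite[Theorem 1.1]{dere}}]
Each virtually polycyclic group $\Gamma$ has a translation-like crystallographic action on some $1$-connected nilpotent Lie group.
\end{Thm}

\begin{proof}
Let $\sigma: \Gamma \to \Aff(\R^k)$ be properly discontinuous and write the Zariski closure of its image as $H = N \rtimes T$, where $N = U(H)$ is a $1$-connected nilpotent Lie group. Define an algebraic morphism $\theta: H \to \Aff(N)$ by $\theta(ut) \cdot n = u t n t^{-1}$ for $u \in N$ and $t \in T$, and put $\rho = \theta \circ \sigma$. The Zariski closure of $\rho(\Gamma)$ is that of $\theta(H)$, and by the Jordan decomposition its unipotent radical is $\theta(N) = N$. So $\rho$ is translation-like, and it is cocompact by Proposition \ref{cocompact}.

Since $U(T)$ is trivial, $T$ fixes a point $v \in \R^k$ by (A3). The map $f: N \to \R^k: n \mapsto n \cdot v$ is then continuous and equivariant. If $K \subseteq N$ is compact and $\gamma \cdot K$ meets $K$, then $\gamma \cdot f(K)$ meets $f(K)$. Hence $\rho$ is properly discontinuous.
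\end{proof}

Finally, Theorem \ref{general} remains true if $\rho_1$ is a continuous, simply transitive and translation-like action of a connected solvable Lie group $\Gamma_1$, as in \cite[Section 7]{dere}. Its proof uses proper discontinuity only through Lemma \ref{fibres}, for maps with values in $N_1$. In the present case $\gamma \mapsto \gamma^{-1} \cdot y$ is a homeomorphism from $\Gamma_1$ to $N_1$ for each $y \in N_1$. The set $F$ in the proof of that lemma is therefore compact, and the rest of the argument is unchanged.

\end{document}
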